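\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts,microtype}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\ui}{\mathbf{i}}
\newcommand{\uj}{\mathbf{j}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\title[Almost prime solutions to forms of odd degrees]{Almost prime solutions to forms of odd degrees,\\ from the theorems of Birch and Hua}
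\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a system of $R$ integral forms of odd degrees at most $d$ in $s$ variables. Magyar proved that $\FF$ has $\gg_\FF N^{s-D}/(\log N)^s$ zeros in $[-N,N]^s$ whose coordinates are bounded multiples of primes, where $D=D(R,d)$. We give a short proof based on Birch's theorem on odd forms and the classical Waring--Goldbach theorem. It needs no asymptotic formula for systems of forms and no local solubility. It also shows that, up to a fixed common factor, all but $D$ coordinates of the solution can be prescribed freely.
\end{abstract}

\maketitle

\section{Introduction.}

Birch \cite{Birch} showed in 1957 that rational forms of odd degrees have a common non-trivial rational zero once the number of variables is large. Schmidt \cite{Schmidt} combined a regularization process with the circle method to show that such a system has $\gg N^{s-D}$ integer zeros in $[-N,N]^s$, with $D$ depending only on the number of forms and their degrees. Lampert and Snowden \cite{LS} later proved algebraically that the Zariski closure of the rational zeros has bounded codimension.

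Br\"udern, Dietmann, Liu and Wooley \cite{BDLW} found infinitely many zeros whose coordinates are fixed multiples of primes, by applying the Green--Tao theorem along a rational line. For systems of high rank, asymptotic formulae for prime solutions are due to Cook and Magyar \cite{CM} and, for differing degrees, to Yamagishi \cite{Yam} and Liu and Xie \cite{LX}.

Recently Magyar \cite{Mag} proved the analogue of Schmidt's bound for bounded multiples of primes. He regularizes the system, passes from Schmidt rank to Birch rank by \cite{BL}, constructs non-singular real and $p$-adic solutions, and rescales the variables. The count then comes from the main theorem of Yamagishi's 89-page paper. Rydin Myerson \cite{RM} has since obtained explicit numbers of variables for cubic systems and for one quintic, with coordinates having boundedly many prime factors. He meets all local conditions at once by rescaling with a non-singular integer zero. That device would shorten the local part of Magyar's proof, but would leave its dependence on an asymptotic formula.

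The aim of this note is to prove Magyar's theorem without such a formula. We fix all but boundedly many coordinates arbitrarily, and solve for the others by a triangular sequence of Waring--Goldbach problems. The circle method is present only inside the two classical theorems that we quote, where it is applied to a single diagonal equation. Schmidt's bound is not used, and follows as a corollary.

\section{Main results.}

Let $\FF=(f_1,\dots,f_R)$ consist of forms in $\Z[x_1,\dots,x_s]$ of odd degrees at most $d$, and write $[s]=\{1,\dots,s\}$. Let $\NN_\FF(N,Y)$ count the zeros $\ux\in[-N,N]^s$ of $\FF$ with $x_i=y_ip_i$ for all $i$, where $p_i$ is prime, $y_i\in\Z$ and $|y_i|\le Y$. For $J\subseteq[s]$, let $\NN_{\FF,J}(N,Y)$ count those among them that have $x_i=0$ exactly when $i\in J$. The following statement contains both main theorems of \cite{Mag}.

\begin{thm}[Magyar]\label{thm:main}
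There is a constant $D=D(R,d)$ such that for every $\FF$ as above there are a set $J\subseteq[s]$ with $|J|\le D$ and constants $Y_\FF,c_\FF>0$ for which
\[
\NN_\FF(N,Y_\FF)\ \ge\ \NN_{\FF,J}(N,Y_\FF)\ \ge\ c_\FF\,\frac{N^{s-D}}{(\log N)^s}
\]
for all sufficiently large $N$.
\end{thm}

We deduce it from a stronger statement, which involves no counting.

\begin{thm}\label{thm:free}
There is a constant $D=D(R,d)$ such that for every $\FF$ as above there are a set $I\subseteq[s]$ with $|I|\le D$, rational numbers $y_i$ $(i\in I)$ and a constant $C\ge1$ with the following property. For every integer $N\ge2$ and all integers $x_i\in[-N,N]$ $(i\notin I)$, there are primes $p_i\le CN$ $(i\in I)$ such that setting $x_i=y_ip_i$ on $I$ gives $\FF(\ux)=0$.
\end{thm}

The idea can be seen for $f=\sum_{i\ne k}c_{ik}x_i^2x_k$. Birch's theorem provides vectors $\uu_j$ with disjoint supports on whose span $f$ vanishes. If $\ux$ is supported on the remaining coordinates, then
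\[
f\Big(\ux+\sum_j t_j\uu_j\Big)=f(\ux)+\sum_j t_j^2\,\ell_j(\ux)+\sum_j t_j\,q_j(\ux),
\]
where the $\ell_j$ are linear and the $q_j$ are \emph{diagonal} quadratic forms. Suppose that we can first arrange $q_j(\ux)=0$ and give the $\ell_j(\ux)$ the values $\pm1,\pm N$. Then we can cancel $f(\ux)$, digit by digit in base $N$, with sums and differences of squares of primes. In general this gives an induction on the number of distinct variables in a monomial. Regularization serves to make the auxiliary forms, here $\ell_j$ and $q_j$, independent.

\section{The three ingredients of the proof.}

The first ingredient is a regularity lemma that respects the coordinates. From now on forms have rational coefficients. Vectors are called \emph{disjoint} if their supports are pairwise disjoint.

Let $\mu=(\mu_1,\dots,\mu_r)$ with $\mu_1\ge\dots\ge\mu_r\ge1$. A form is \emph{pure}, of \emph{type} $\mu$ and \emph{width} $r$, if
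\[
f(\ux)=\sum_{\ui}c_f(\ui)\,x_{i_1}^{\mu_1}\cdots x_{i_r}^{\mu_r},
\]
where $\ui$ runs over $r$-tuples of distinct indices. Every form is the sum of its pure components, and the forms of width one are the diagonal forms. A system of pure forms is a finite list in which each member, even a zero one, has an assigned type.

We take $c_f$ to be invariant under permutations of places with equal exponents, and put
\[
f[\uv_1,\dots,\uv_r]=\sum_{\ui}c_f(\ui)\,v_{1,i_1}^{\mu_1}\cdots v_{r,i_r}^{\mu_r}.
\]
This has the same invariance, and $f(\ux)=f[\ux,\dots,\ux]$. In the $l$-th place it is homogeneous of degree $\mu_l$ and \emph{additive on disjoint vectors}.

A system $\GG$ of pure forms is \emph{$L$-regular on} $A\subseteq[s]$ if there is a disjoint family of vectors $\ua_{f,l,\beta}\in\C^A$, indexed by $f\in\GG$, the places $l$ of $f$, and $\beta\in[L]$, such that whenever $f,g\in\GG$ have the same type,
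\begin{equation}\label{eq:regular}
g[\ua_{f,1,\beta_1},\dots,\ua_{f,r,\beta_r}]=
\begin{cases}1&\text{if $g=f$ and $\beta_1=\dots=\beta_r$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}[Regularity lemma]\label{prop:reg}
Let $L:\Z_{\ge0}\to\Z_{\ge1}$ be any function, and let $\FF$ be as in Section 2. There are disjoint sets $Z,A\subseteq[s]$ and a system $\GG$ of $R'$ pure forms of odd degrees at most $d$, in the variables outside $Z$, such that:
\begin{enumerate}
\item every zero of $\GG$, extended by $0$ on $Z$, is a zero of $\FF$;
\item $R'$, $|Z|$ and $|A|$ are bounded in terms of $R$, $d$ and the function $L$;
\item $\GG$ is $L(R')$-regular on $A$.
\end{enumerate}
\end{prop}

This is proved from scratch in the Appendix. The other two ingredients are classical. Apart from them we use only Chebyshev's bound $\pi(N)\gg N/\log N$ and basic dimension theory.

\begin{thm}[Birch \cite{Birch}]\label{thm:birch}
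There is a number $B(R,d)$ such that any system of at most $R$ rational forms of odd degrees at most $d$, in at least $B(R,d)$ variables, has a non-trivial rational zero.
\end{thm}

\begin{thm}[Vinogradov, Hua \cite{Hua}]\label{thm:hua}
For each $e\ge1$ there is an integer $K(e)\ge1$ such that, if $\kappa\ge2^e+1$, every sufficiently large integer congruent to $\kappa$ modulo $K(e)$ is a sum of $\kappa$ $e$-th powers of primes.
\end{thm}

Fix $\kappa=2^d+1$ and $K=K(1)\cdots K(d)$. Then for $1\le e\le d$, every $M\in K\Z$ can be written as
\begin{equation}\label{eq:hua}
M=\sum_{j=1}^{2\kappa}(-1)^jp_j^e,\qquad p_j\text{ prime},\quad p_j^e\ll_d|M|+1.
\end{equation}
To see this, fix a large $M_0\equiv\kappa\pmod K$, represent both $M_0$ and $M_0+|M|$, and subtract.

\section{Reduction to regular systems.}

For the induction we must allow arbitrary right-hand sides. We say that $A\subseteq[s]$ \emph{controls} a system $\GG$ if there are $y_i\in\Q$ $(i\in A)$ and $C\ge1$ with the following property. For every integer $N\ge2$ and all integers
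\[
|x_i|\le N\quad(i\notin A),\qquad |b_f|\le N^{\deg f}\quad(f\in\GG),
\]
there are primes $p_i\le CN$ such that setting $x_i=y_ip_i$ on $A$ gives $f(\ux)=b_f$ for all $f\in\GG$. Since $y_i=0$ is allowed, any larger set then controls $\GG$ too.

\begin{thm}\label{thm:regular}
There is a number $L=L(R,d)$ such that if a system of $R$ pure forms of odd degrees at most $d$ is $L$-regular on $A$, then $A$ controls it.
\end{thm}

This is proved in Sections 5 and 6. The main results follow from it at once.

\begin{proof}[Proof that Theorem \ref{thm:regular} implies Theorems \ref{thm:free} and \ref{thm:main}]
Apply Proposition \ref{prop:reg} with the function $L(\cdot,d)$, so that $A$ controls $\GG$. Taking all $b_f=0$, $I=A\cup Z$ and $y_i=0$ on $Z$ gives Theorem \ref{thm:free}.

Next let $J=\{i\in I:y_i=0\}$, let $W$ be a common denominator of the $y_i$, and let $Y$ be the largest of $W$ and the numbers $W|y_i|$. Choose the coordinates outside $I$ to be arbitrary primes up to $N'=\lfloor N/(CY)\rfloor$. Complete them to a zero by Theorem \ref{thm:free}, and multiply this zero by $W$. The result is counted by $\NN_{\FF,J}(N,Y)$, and different choices give different zeros. Hence
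\[
\NN_{\FF,J}(N,Y)\ \ge\ \pi(N')^{s-|I|}\ \gg_\FF\ \frac{N^{s-D}}{(\log N)^s}.\qedhere
\]
\end{proof}

\section{Finding non-singular rational solutions.}

Let $\GG$ be a system of pure forms. The forms \emph{derived from $\GG$ by} vectors $\uu_1,\dots,\uu_k$ are the expressions
\[
f[\uw_1,\dots,\uw_r],\qquad f\in\GG,\quad \uw_l\in\{\ux,\uu_1,\dots,\uu_k\}.
\]
Two ways of filling the places of $f$ are \emph{equivalent} if they differ by a permutation of places with equal exponents. We list one expression for each $f$ and each equivalence class. A derived form is pure in $\ux$, and its width is the number of places filled by $\ux$. Those of width zero are constants.

A \emph{chain of length $n$} for $\GG$ consists of disjoint sets $A_1,\dots,A_n\subseteq[s]$, called blocks, and vectors $\uu_k\in\Q^{A_k}$ such that:
\begin{enumerate}
\item[(i)] $f[\uu_{j_1},\dots,\uu_{j_r}]=0$ for all $f\in\GG$ and all $j_1,\dots,j_r\in[n]$;
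\item[(ii)] for each $k$, the forms of width one derived from $\GG$ by $\uu_1,\dots,\uu_{k-1}$ have linearly independent gradients at $\ux=\uu_k$, with respect to the variables in $A_k$.
\end{enumerate}
Thus $\uu_k$ is a non-singular zero of the diagonal forms in (ii).

We find a chain by one application of Birch's theorem, in a subspace that avoids the singular points. This device is well known; compare \cite[Lemma 5.3]{Mag}, which follows Brandes and Marmon, and \cite[Section 5]{KZ}. We recall two facts from dimension theory. Replacing polynomials by their leading forms does not lower the dimension of their common zero set. Also, codimension is subadditive under intersection of non-empty closed cones.

\begin{lem}\label{lem:chain}
For all $R,d,n\ge1$ there is a number $L$ such that if a system $\GG$ of $R$ pure forms of odd degrees at most $d$ is $L$-regular on $A$, then it has a chain of length $n$ with blocks in $A$.
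\end{lem}

\begin{proof}
Put $B=B(Rn^d,d)$, $q=(d+1)^d(B+Rn^d)$ and $L=qn^d$. For each $r\le d$ choose disjoint sets $\Gamma_\uj\subseteq[L]$ of size $q$, indexed by $\uj\in[n]^r$. Define the blocks by placing the support of $\ua_{f,l,\beta}$ in $A_{j_l}$ whenever $f$ has width $r$, $\uj\in[n]^r$ and $\beta\in\Gamma_\uj$.

The space $E=\C^{A_1}\times\dots\times\C^{A_n}$ has dimension at least $q\ge B$. The points $(\uu_1,\dots,\uu_n)\in E$ at which (ii) fails form a closed cone $\Sigma$, possibly empty. It suffices to show that $\codim\Sigma\ge B$. Indeed, a generic rational subspace of dimension $B$ then contains no non-zero point of $\Sigma$. Condition (i) consists of at most $Rn^d$ homogeneous equations of odd degree, so Theorem \ref{thm:birch} gives a non-zero rational solution in that subspace.

If (ii) fails at $k$, then $\nabla_{\uu_k}F=0$ for some non-trivial linear combination
\[
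F=\sum\lambda_{f,\uj}\,f[\uu_{j_1},\dots,\uu_{j_r}]
\]
of inequivalent expressions, each containing $\uu_k$ exactly once. There are at most $Rn^d$ coefficients. By the theorem on fibre dimensions, it is enough to fix $k$ and $\lambda\ne0$ and prove that
\begin{equation}\label{eq:codim}
c:=\codim\{\nabla_{\uu_k}F=0\}\ \ge\ q/(d+1)^d.
\end{equation}

Among the terms with non-zero coefficient consider those of largest degree, and among these choose one, $(f,\uj)$, of largest width $r$. Let $\mu$ be the type of $f$. If $f$ is linear, then $\nabla_{\uu_k}F$ is a non-zero constant by \eqref{eq:regular}, and the set in \eqref{eq:codim} is empty. Otherwise we may discard all terms of lower degree, by the first fact above.

Restrict $F$ to the subspace of $E$ parametrized by
\[
\uu_i=\sum_{l:\,j_l=i}\uv_l,\qquad \uv_l=\sum_{\beta\in\Gamma_\uj}\xi_{l,\beta}\,\ua_{f,l,\beta}.
\]
This gives a form $G(\xi_1,\dots,\xi_r)$. Let $\nabla$ denote the gradient in $\xi_l$ for the unique $l$ with $j_l=k$. The cone $\{\nabla G=0\}$ has codimension at most $c$, by the second fact.

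We compute the component $G_\mu$ of $G$ that has degree $\mu_l$ in $\xi_l$ for each $l$. By additivity, a term $g[\uu_{j'_1},\dots,\uu_{j'_{r'}}]$ of $F$ expands into terms $g[\uv_{l_1},\dots,\uv_{l_{r'}}]$ with $j_{l_m}=j'_m$. Such a term can contribute to $G_\mu$ only if all of $\uv_1,\dots,\uv_r$ occur in it. Since $r'\le r$, each $\uv_l$ must then occur once, in a place with exponent $\mu_l$. So $g$ has type $\mu$, the filling $\uj'$ is equivalent to $\uj$, and the term equals $g[\uv_1,\dots,\uv_r]$. By \eqref{eq:regular} only $g=f$ survives, and $G_\mu$ is a non-zero multiple of
\[
\sum_{\beta\in\Gamma_\uj}\xi_{1,\beta}^{\mu_1}\cdots\xi_{r,\beta}^{\mu_r}.
\]
Hence $\{\nabla G_\mu=0\}$ is defined by $q$ non-constant monomials in disjoint sets of variables, and has codimension $q$.

On the other hand, by interpolation $G_\mu$ is a linear combination of the $(d+1)^r$ dilates $G(t_1\xi_1,\dots,t_r\xi_r)$ with $t_l\in[d+1]$. So $\{\nabla G_\mu=0\}$ contains an intersection of $(d+1)^r$ cones of codimension at most $c$. Thus $q\le(d+1)^rc$, which proves \eqref{eq:codim}.
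\end{proof}

\section{Lowering the width: Finding almost prime solutions.}

We now show that a long chain gives control. In this section the degrees may have either parity. We begin with rational values of diagonal forms, using differencing as in the easier Waring problem \cite{Wright}. For related statements see \cite{BDS} and \cite[Corollary 1.5]{LS}.

\begin{lem}\label{lem:diag}
If diagonal forms $g_1,\dots,g_R$ of degrees $d_\nu\le d$ have a chain of length $(2R)^d$, then $(g_1,\dots,g_R)$ takes every value in $\Q^R$ at a rational vector supported on the blocks.
\end{lem}

\begin{proof}
Each block carries a non-singular zero of the system, and the $g_\nu$ are additive on disjoint vectors. Let $1\le k\le d$, and let $\ub\in\Q^R$ satisfy $b_\nu=0$ whenever $d_\nu<k$. We claim that any $(2R)^{k-1}$ blocks support a vector $\uv(t)$ with entries in $\Q[t]$ such that
\begin{equation}\label{eq:curve}
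g_\nu(\uv(t))=b_\nu t^{d_\nu-k}+O(t^{d_\nu-k-1})\qquad(t\to\infty)
\end{equation}
for all $\nu$. Note that a polynomial which is $O(t^{-1})$ vanishes identically.

For $k=1$ take $\uv(t)=t\uu+\uw$, where $\uu$ is the non-singular zero and $\nabla g_\nu(\uu)\cdot\uw=b_\nu$ for all $\nu$. To pass from $k$ to $k+1$, take for each $\nu$ with $d_\nu>k$ solutions $\uv_\nu^\pm$ of \eqref{eq:curve} for $\ub=\pm\ue_\nu$, all on separate blocks. Put
\[
\uv(t)=\sum_{\nu:\,d_\nu>k}\big(\uv_\nu^+(t+\tau_\nu)+\uv_\nu^-(t)\big).
\]
If $d_\nu\le k$ then $g_\nu(\uv(t))=0$. If $d_\nu>k$, the terms in $t^{d_\nu-k}$ cancel, and the coefficient of $t^{d_\nu-k-1}$ is $(d_\nu-k)\tau_\nu$ plus a number independent of all the shifts. A suitable choice of $\tau_\nu\in\Q$ proves the claim.

Taking $k=d_\nu$, $\ub\in\Q\ue_\nu$ and $t=0$, we obtain a vector at which $g_\nu$ has any prescribed value while all other forms of degree at most $d_\nu$ vanish. Now add $R$ such vectors on separate blocks, correcting the forms one at a time in order of non-decreasing degree.
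\end{proof}

\begin{lem}\label{lem:control}
There is a number $n=n(R,d,r)$ with the following property. Let $\GG$ be a system of at most $R$ pure forms, of degrees at most $d$ and widths at most $r$, with a chain of length $n$. Then the union of the blocks controls $\GG$.
\end{lem}

\begin{proof}
We use induction on $r$. Let $N$, the values $b_f$ and the coordinates outside the blocks be given. The multipliers, the integer $W$ and the implied constants below do not depend on these data.

\textbf{Width one.} Take $n=2\kappa R(2R)^d$. Lemma \ref{lem:diag} gives disjoint rational vectors $\uv_{f,j}$ on the blocks, for $f\in\GG$ and $j\in[2\kappa]$, such that $f(\uv_{f,j})=(-1)^j$ and the other members of $\GG$ vanish at $\uv_{f,j}$. Let $\ux$ have the given coordinates outside the blocks and vanish on them. For $f\in\GG$ of degree $e$,
\[
f\Big(\ux+\frac1W\sum_{g,j}p_{g,j}\uv_{g,j}\Big)=f(\ux)+W^{-e}\sum_j(-1)^jp_{f,j}^e.
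\]
Let $W$ be $K$ times a common denominator of the coefficients of $\GG$. Then $W^e(b_f-f(\ux))$ lies in $K\Z$ and is $O(N^e)$. So \eqref{eq:hua} gives primes $p_{f,j}\ll N$ for which the right side equals $b_f$.

\textbf{From $r-1$ to $r$.} Put $m=2\kappa Rd$ and $n=m+n(R(m+1)^d,d,r-1)$. Call $f\in\GG$ \emph{wide} if its width is at least two, and let $e=e(f)$ be the first exponent of its type. For each wide $f$, each $0\le h\le\deg f-e$ and each $j\in[2\kappa]$, reserve a different one of $\uu_1,\dots,\uu_m$ and call it $\uu_{f,h,j}$.

Let $\GG'$ consist of all forms of positive width derived from $\GG$ by $\uu_1,\dots,\uu_m$, except the wide members of $\GG$ themselves. It has at most $R(m+1)^d$ members, all of width less than $r$. Deriving from $\GG'$ by later vectors just fills further places, and different expressions remain different as expressions derived from $\GG$. So $\uu_{m+1},\dots,\uu_n$ is a chain for $\GG'$.

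By induction $A_{m+1}\cup\dots\cup A_n$ controls $\GG'$. Keep the given coordinates outside the blocks, and put zeros on $A_1,\dots,A_m$. We can then choose $x_i=y_ip_i$ on the remaining blocks, with $p_i\ll N$, so that
\[
f(\ux)=b_f\quad\text{for $f\in\GG$ of width one},\qquad
f[\uu_{f,h,j},\ux,\dots,\ux]=(-1)^jN^h\quad\text{for $f$ wide},
\]
and all other members of $\GG'$ vanish at $\ux$. These values are admissible because $h\le\deg f-e$. Now put
\[
\ux^*=\ux+\frac1W\sum_{g,h,j}p_{g,h,j}\uu_{g,h,j}.
\]
By (i), the members of $\GG$ of width one take the same values at $\ux^*$ as at $\ux$. For wide $f$, expand $f[\ux^*,\dots,\ux^*]$ by additivity. By (i) and the choice of $\ux$ we get
\begin{equation}\label{eq:expand}
f(\ux^*)=f(\ux)+\rho\,W^{-e}\sum_{h=0}^{\deg f-e}N^h\sum_{j=1}^{2\kappa}(-1)^jp_{f,h,j}^e,
\end{equation}
where $\rho\in[d]$ is the number of places of $f$ with exponent $e$.

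As the $y_i$ are fixed, there is a fixed positive integer $Q$ with $Qf(\ux)\in\Z$ for all $f\in\GG$. Take $W=d!\,KQ$. Then $M=W^e(b_f-f(\ux))/\rho$ lies in $K\Z$ and is $O(N^{\deg f})$. Expanding $M/K$ in base $N$, with no restriction on the leading digit, gives
\[
M=\sum_{h=0}^{\deg f-e}N^hM_h,\qquad M_h\in K\Z,\quad M_h=O(N^e).
\]
Apply \eqref{eq:hua} to each $M_h$. This yields primes $p_{f,h,j}\ll N$ for which \eqref{eq:expand} equals $b_f$. Different forms use different prime variables, so all equations hold together. Since the $\uu_k$ are disjoint, every coordinate of $\ux^*$ on the blocks is a fixed rational multiple of one prime.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:regular}}
There is nothing to prove for the empty system. Otherwise take $n=n(R,d,d)$ from Lemma \ref{lem:control}, and then $L$ from Lemma \ref{lem:chain}. The system has a chain of length $n$ with blocks in $A$, so $A$ controls it.\qed

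\section{Appendix: The regularity lemma for pure forms.}

We prove Proposition \ref{prop:reg}. The iteration, in which only factors of odd degree are kept, is Schmidt's \cite{Schmidt}, with width in place of degree. Differentiating a relation of least degree is a method of Draisma, used for tensors in \cite{BDE} and \cite{DK}. The comparison between rank on disjoint sets of coordinates and rank away from the diagonals is due to Karam \cite{Karam}; see also \cite{GK}.

Start with the system $\GG$ of all pure components of the members of $\FF$. Write $L=L(|\GG|)$. In what follows, \emph{bounded} means bounded in terms of $|\GG|$, $L$ and $d$. We try to construct the vectors in \eqref{eq:regular}, with bounded supports, for one $f\in\GG$ at a time.

Let $Z_1$ be the set of coordinates used so far. Let $f$ have type $\mu$ and width $r$, let $g_1=f,g_2,\dots,g_m$ be the members of this type, and put $M=mL^{r-1}$. A \emph{frame} $\ua$ is a disjoint family of rational vectors $\ua_{l,\beta}$, possibly zero, that vanish on $Z_1$. Here $\beta\in[L]$ for $l<r$, and $\beta\in[LM]$ for $l=r$. Let $X(\ua)$ be the $M\times LM$ matrix with entries
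\[
g_\nu[\ua_{1,\beta_1},\dots,\ua_{r,\beta_r}],
\]
with rows indexed by $(\nu,\beta_1,\dots,\beta_{r-1})$ and columns by $\beta_r$. Cut it into $L$ square matrices, and let $P_0(X)$ be the product of their determinants.

If a polynomial $P$ satisfies $P(X(\ua))\ne0$ for some frame, then it does so for a frame with at most $d\deg P$ non-zero coordinates in all. Indeed, with the supports fixed, $P(X(\ua))$ is a non-zero polynomial of degree at most $d\deg P$ in the coordinates. It stays non-zero when we keep only the variables of one of its monomials.

\textbf{Case 1: $P_0(X(\ua))\ne0$ for some frame.} Take such a frame with bounded support. For each $\beta\in[L]$, some combination of the columns of the $\beta$-th square, with coefficients $\theta_\gamma$ say, is the unit vector in row $(1,\beta,\dots,\beta)$. Put
\[
\ua_{f,r,\beta}=\sum_\gamma\theta_\gamma^{1/\mu_r}\ua_{r,\gamma},\qquad \ua_{f,l,\beta}=\ua_{l,\beta}\quad(l<r),
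\]
with any choice of complex roots. These vectors are disjoint and satisfy \eqref{eq:regular}. We go on to the next member of $\GG$.

\textbf{Case 2: $P_0(X(\ua))=0$ for all frames.} Let $P$ be a non-zero rational polynomial of least degree with this property. It is not constant, so its derivative with respect to some entry $(\nu_0,\beta_1,\dots,\beta_r)$ is a non-zero polynomial. By minimality, this derivative is non-zero at $X(\ua)$ for some frame $\ua$, whose support $Z_2$ we may take to be bounded. Let $\lambda_\nu$ be the derivative of $P$ at $X(\ua)$ with respect to the entry $(\nu,\beta_1,\dots,\beta_r)$. Thus $\lambda_{\nu_0}\ne0$.

Take distinct $i_1,\dots,i_r\notin Z_1\cup Z_2$, and add $t_l\ue_{i_l}$ to $\ua_{l,\beta_l}$ for each $l$. For rational $t_l$ this is again a frame, and its matrix is
\[
X(\ua)+\sum_{\emptyset\ne S\subseteq[r]}X_S(\ui_S)\prod_{l\in S}t_l^{\mu_l},
\]
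where $X_S$ depends only on $\ui_S=(i_l)_{l\in S}$. The matrix $X_{[r]}(\ui)$ has the entries $c_{g_\nu}(\ui)$ in the positions $(\nu,\beta_1,\dots,\beta_r)$, and zeros elsewhere. Since $P$ vanishes at the new matrix, the coefficient of $t_1^{\mu_1}\cdots t_r^{\mu_r}$ in its Taylor expansion is zero. This gives
\[
\sum_\nu\lambda_\nu c_{g_\nu}(\ui)=\sum_k\phi_k(\ui_{S_k})\,\psi_k(\ui_{[r]\setminus S_k}),
\]
with boundedly many terms, rational-valued functions $\phi_k,\psi_k$, and $\emptyset\ne S_k\subsetneq[r]$.

Set the variables in $Z_1\cup Z_2$ equal to zero and discard them. Multiply the last identity by $x_{i_1}^{\mu_1}\cdots x_{i_r}^{\mu_r}$ and sum over tuples of distinct indices. We obtain
\[
\sum_\nu\lambda_\nu g_\nu=\sum_kU_kV_k-H,
\]
where $U_k,V_k$ are the forms with coefficients $\phi_k,\psi_k$, and $H$ collects the terms of the products in which the two factors share a variable. For $r=1$ the right side is zero. Every monomial of $U_k$, $V_k$ or $H$ involves fewer than $r$ variables.

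The degree of $f$ is odd, so after exchanging factors we may assume that each $U_k$ has odd degree, as does $H$. Replace $g_{\nu_0}$ by the pure components of $H$ and of the $U_k$. Every zero of the new system, extended by zero on the discarded coordinates, is a zero of the old one. We begin the construction afresh with the new system.

Let $R_w$ be the number of members of width $w$. Each restart lowers $(R_d,\dots,R_1)$ in the lexicographic order. The numbers of forms added and of variables discarded are bounded in terms of this vector, $d$ and the function $L$, so each vector has only finitely many possible successors. By induction along the lexicographic order, the number of restarts, the final number of forms and the size of the set $Z$ of discarded variables are bounded in terms of $R$, $d$ and the function $L$. After the last restart Case 1 applies to every member. Taking $A$ to be the union of the supports of the resulting vectors completes the proof.\qed

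\medskip

\paragraph{\bf Acknowledgements.}
The induction in Lemma \ref{lem:control} was suggested by Brauer's diagonalization method and by the unirationality construction of Morin and Predonzan, in which the equations are simplified by expanding them along a linear space of solutions. For the latter see K. Paranjape and V. Srinivas, \emph{Unirationality of the general complete intersection of small multidegree}, Ast\'erisque \textbf{211} (1992).

\end{document}
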